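\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\pp}{\mathbin{\|}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\ite}[3]{\mathsf{if}\ #1\ \mathsf{then}\ #2\ \mathsf{else}\ #3}
\newcommand{\new}[1]{(\nu #1)}
\newcommand{\bx}[2]{\lceil #1\rceil_{#2}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\po}[1]{{\uparrow}#1}
\newcommand{\pin}[1]{{\downarrow}#1}
\newcommand{\need}{\operatorname{need}}
\newcommand{\fp}{\operatorname{fp}}
\newcommand{\perm}{\operatorname{perm}}
\newcommand{\fn}{\operatorname{fn}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\edg}{\operatorname{edg}}
\newcommand{\trg}{\operatorname{trg}}
\newcommand{\emp}{\mathsf{emp}}
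\newcommand{\any}{\mathsf{any}}
\newcommand{\blk}[1]{\mathsf{blk}(#1)}
\newcommand{\msg}[2]{#1\langle #2\rangle}
\newcommand{\tr}[3]{\{#1\}\,#2\,\{#3\}}
\newcommand{\rn}[1]{\textup{\textsc{#1}}}
\newcommand{\Rule}[3]{\rn{#1}\ \dfrac{#2}{#3}}

\title{Short Proofs of Determinism and Soundness\\ for Permission-Based Separation Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The separation logic of Francalanza, Rathke and Sassone for message-passing programs rests on two theorems. A derivation yields one terminating run that respects channel permissions (soundness), and one such run forces all runs of the permission-free program to terminate with the same result (determinism). We give short, self-contained proofs of both. Determinism is proved at full strength, by induction along the given run. Soundness is false as printed: we give counterexamples to two rules, add a side condition to each, and prove all fifteen rules sound.
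\end{abstract}

\section{Introduction}

A concurrent program has many executions, and a manageable correctness proof should examine few of them. Separation logics \cite{Reynolds,OHearn} achieve this by giving different components ownership of different resources. For message passing, the natural resources are the rights to send and to receive on a channel.

Francalanza, Rathke and Sassone \cite{FRS} built a logic on this idea. A process $P$ is placed in a box $\bx{P}{\rho}$ that records the permissions $\rho$ it owns. Each channel $c$ has one output permission $\po c$ and one input permission $\pin c$. Permissions travel with messages, so channels can be reused:
\[
\bx{c!1}{\{\po c\}}\pp\bx{c?x.\,c!(x+1)}{\{\pin c\}}
\;\longrightarrow\;\bx{c!(1+1)}{\{\po c,\pin c\}} .
\]
Their soundness theorem extracts from a derivation one terminating run that respects permissions. Their determinism theorem passes from that run to all runs of the unannotated program. Together these say that derivations establish total correctness. In this paper we give simpler proofs of both.

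The difficulty in the determinism theorem is that a single run need not exhibit a race. Consider
\begin{equation}\label{eq:race}
c!1\;\pp\;c?x.\,d!x\;\pp\;\ite{\mathsf{true}}{c!2}{\nil}.
\end{equation}
If the communication happens first, two outputs on $c$ are never present together. Yet another schedule gives a different result, because the third component can reach an output on $c$ by itself. The argument of \cite{FRS} compares annotated runs with one another. It uses an equivalence up to permissions, partial confluence, the repair of badly split permissions, and the lifting of unannotated steps to annotated ones, in some twenty auxiliary results.

We replace these by an invariant that \eqref{eq:race} suggests:
\begin{quote}
\emph{If a system has a safe terminating run, then no collection of its boxes, running alone and with permissions ignored, can reach an input or output whose permission it does not own.}
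\end{quote}
The invariant is evident at the end of the run and propagates backwards. It shows that nothing can compete with the first step of the run, so that this step may be taken first in every schedule. Only one annotated run is ever considered.

For soundness, we show once that satisfaction amounts to reaching a multiset of boxes that matches the formula, as a heap matches a formula in ordinary separation logic. Each rule is then checked in a few lines. The theorem cannot be proved literally as printed, since the rules \rn{lBlk} and \rn{lRes} derive invalid sequents (Example~\ref{ex:counter}). We add one side condition to each; the applications of these rules in the case studies of \cite{FRS} satisfy them. All other rules, and the meaning of sequents, are retained. The determinism theorem needs no amendment.

Section~\ref{sec:lang} recalls the language and proves a commutation lemma. Section~\ref{sec:res} adds permissions and proves determinism. Section~\ref{sec:logic} treats the logic and Section~\ref{sec:proof} the proof system. Section~\ref{sec:concl} discusses related work. We take definitions from \cite{FRS}, but none of its results.

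\section{Language}\label{sec:lang}

\subsection{Syntax}

Values $v$ are integers. Expressions $e$ are built from values and variables by $+$ and $-$, and conditions $b$ from comparisons $e\le e$ by $\neg$ and $\wedge$. Processes are given by
\[
P,Q ::= c!\vec e \;\mid\; c?\vec x.P \;\mid\; \ite bPQ \;\mid\; K(\vec e)[\vec c/\vec d]
\;\mid\; \nil \;\mid\; P\pp Q \;\mid\; \new cP ,
\]
where each process name $K$ has a definition $K(\vec x)\triangleq P$ with free variables among $\vec x$. We call the first four forms \emph{threads}. Structural equivalence $\equiv$ makes $\pp$ associative and commutative with unit $\nil$, and includes
\[
\new c\nil\equiv\nil,\qquad \new c\new dP\equiv\new d\new cP,\qquad
P\pp\new cQ\equiv\new c(P\pp Q)\quad(c\notin\fn(P)).
\]
It is closed under $\pp$ and $\nu$; closing it under prefixes as well would not affect our arguments.

We make the usual conventions on names explicit. Terms are taken up to $\alpha$-conversion, and fresh names are always available. The free names of a call include those of its unfolding, and renaming commutes with unfolding. Thus every notion below is invariant under permutations of names.

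\subsection{Reduction Semantics}

Reduction is defined on processes without free variables. A \emph{redex} $r$ and its \emph{contractum} $r'$ have one of the following forms, where $\vec v$ lists the values of $\vec e$ and is as long as $\vec x$:
\[
\begin{array}{lcll}
c!\vec e\pp c?\vec x.P &\mapsto& P\{\vec v/\vec x\},\\
\ite bPQ &\mapsto& P\text{ or }Q, &\text{according as $b$ is true or false},\\
K(\vec e)[\vec c/\vec d] &\mapsto& P\{\vec v/\vec x\}\{\vec c/\vec d\}, &\text{where }K(\vec x)\triangleq P .
\end{array}
\]
The relation $\to$ is the closure of $\mapsto$ under $\pp$, $\nu$ and $\equiv$. We work modulo $\equiv$ throughout.

As usual \cite{Milner}, every process has a \emph{standard form} $\new{\vec d}(t_1\pp\dots\pp t_k)$ in which the $t_i$ are threads. The structural laws only reorder these threads and rename, reorder, add or remove binders. A step therefore replaces a redex formed from the $t_i$ by its contractum. In particular, the steps of $\new cP$ are those of $P$, performed under the binder.

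\subsection{Process Determinism}

\begin{defi}[Determinism]
A process is \emph{stable} if it has no step. It is \emph{deterministic} if it has no infinite reduction sequence and all its stable reducts are structurally equivalent. We write $P\Rrightarrow_n R$ for the stronger property that every maximal reduction sequence from $P$ has exactly $n$ steps and ends in a process equivalent to $R$.
\end{defi}

\begin{defi}[Footprint]
\emph{Permissions} are symbols $\po c$ and $\pin c$. The set $\need(P)$ contains $\po c$ for each output thread, and $\pin c$ for each input thread, on a free channel $c$ in the standard form of $P$. The \emph{footprint} of $P$ is
\[
\fp(P)=\bigcup\{\need(Q) : P\to^*Q\}.
\]
\end{defi}

Footprints can only shrink under reduction, and $\fp(\new cP)=\fp(P)\setminus\{\po c,\pin c\}$. For a redex $r$, the set $\need(r)$ is $\{\po c,\pin c\}$ if $r$ is a communication on $c$, and is empty otherwise.

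\begin{lem}[Commutation]\label{lem:comm}
Let $r$ be a redex, let $u$ consist of some or all of its threads, and suppose that $\fp(Q)\cap\need(r)=\emptyset$. If $u\pp Q\to^mX$, then either
\begin{enumerate}
\item[(i)] $X\equiv u\pp Q'$ with $Q\to^mQ'$, or
\item[(ii)] $u=r$, $m\ge1$ and $r'\pp Q\to^{m-1}X$.
\end{enumerate}
\end{lem}

\begin{proof}
By induction on $m$; for $m=0$ we have (i). The first step cannot be a communication between $u$ and $Q$, as $Q$ would then need a permission in $\need(r)$. If the step takes place within $u$, then $u=r$ and (ii) holds. Otherwise it is a step $Q\to Q_1$. Since $\fp(Q_1)\subseteq\fp(Q)$, the induction hypothesis applies to $u\pp Q_1$, and we prefix the step $Q\to Q_1$ to the sequence that it provides.
\end{proof}

\begin{cor}[Uncontested Redexes]\label{cor:comm}
For $r$, $u$ and $Q$ as in Lemma~\ref{lem:comm}:
\begin{enumerate}
\item[(1)] $\fp(u\pp Q)\subseteq\need(u)\cup\fp(Q)$ if $u\ne r$, and $\fp(r\pp Q)\subseteq\need(r)\cup\fp(r'\pp Q)$;
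\item[(2)] $\new{\vec d}(r'\pp Q)\Rrightarrow_nR$ implies $\new{\vec d}(r\pp Q)\Rrightarrow_{n+1}R$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is read off from (i) and (ii), using $\fp(Q)\subseteq\fp(r'\pp Q)$. For (2), take $m$ steps from $r\pp Q$. In case (i), $r'\pp Q$ can also take $m$ steps, so $m\le n$; in case (ii), $m-1\le n$. Hence there is no infinite sequence. A maximal sequence does not fall under (i), where $r$ can still fire. So by (ii) it ends where a maximal sequence of $m-1$ steps from $r'\pp Q$ ends.
\end{proof}

\section{Resourcing for Processes}\label{sec:res}

\subsection{Systems}

Systems are given by $S,T::=\bx P\rho\mid S\pp T\mid\new cS$, where $\rho$ is a set of permissions. They obey the same structural laws as processes, with unit $\zero=\bx\nil\emptyset$. These laws do not act inside boxes, and the names in $\rho$ count as free in $\bx P\rho$.

The \emph{erasure} $|S|$ is the process obtained by forgetting boxes and permissions. The set $\perm(S)$ collects the permissions in the boxes of $S$, except those on bound names. We write $S\perp T$ if $\perm(S)\cap\perm(T)=\emptyset$. As in \cite{FRS}, all systems are assumed \emph{well-resourced}: $S\perp T$ holds for each subterm $S\pp T$.

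A \emph{soup} $M$ is a finite multiset of boxes other than $\zero$ with pairwise disjoint permissions. We identify it with their parallel composition. Every system is equivalent to some $\new{\vec d}M$.

Reduction is the closure of the following rules under $\pp$, $\nu$ and $\equiv$:
\[
\begin{array}{lll}
\rn{cCom} & \bx{c!\vec e}\rho\pp\bx{c?\vec x.P}\mu\to\bx{P\{\vec v/\vec x\}}{\rho\cup\mu}
 & \po c\in\rho,\ \pin c\in\mu\\[2pt]
\rn{cThn},\rn{cEls},\rn{cPrc} & \bx r\rho\to\bx{r'}\rho & r\text{ a conditional or call}\\[2pt]
\rn{cSpl} & \bx{P\pp Q}{\rho\uplus\mu}\to\bx P\rho\pp\bx Q\mu\\[2pt]
\rn{cLcl} & \bx{\new cP}\rho\to\new c\bx P{\rho\uplus\{\po c,\pin c\}}\\[2pt]
\rn{cTgh} & \new c(\bx P\rho\pp S)\to\bx P{\rho\setminus\{\po c,\pin c\}}\pp\new cS
 & c\in\fn(\rho)\setminus\fn(P)\\[2pt]
\rn{cDsc} & \bx\nil\rho\to\zero & \rho\ne\emptyset
\end{array}
\]
We call steps from the first two lines \emph{proper}, and the others \emph{administrative}.

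\begin{defi}[Safe Stability and Evaluation]
A system $\new{\vec d}M$ has a \emph{violation} if $M$ contains a box $\bx t\rho$, with $t$ an input or output, such that $\need(t)\not\subseteq\rho$. It is \emph{safely stable} if it has no step and no violation. We write $S\Downarrow T$ if $S\to^*T$ and $T$ is safely stable.
\end{defi}

\subsection{Dynamic Properties of Systems}

We record three facts that can be read directly from the rules.

\paragraph{Shape of a step.} Every step of $\new{\vec d}M$ has the form
\begin{equation}\label{eq:step}
\new{\vec d}(B\pp C)\;\to\;\new{\vec d\,\vec a}(B'\pp C),\qquad M=B\pp C .
\end{equation}
Here $\vec a$ is one fresh name for \rn{cLcl} and is empty otherwise; for \rn{cTgh} we have moved the binder back outside.
\begin{itemize}
\item In a proper step, $|B|$ is a redex $r$, and each box of $B$ holds one thread of $r$ and owns what that thread needs. Moreover $|B'|\equiv r'$ and $\perm(B')=\perm(B)$.
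\item In an administrative step, $B$ is one box, $|B|\equiv\new{\vec a}|B'|$ and $\perm(\new{\vec a}B')\subseteq\perm(B)$.
\end{itemize}

\paragraph{Locality.} Consequently, steps preserve well-resourcing and do not enlarge $\perm$. A proper step erases to a process step, and an administrative step leaves the erasure unchanged.

\paragraph{Shape of a safely stable system.} If $\new{\vec d}M$ is safely stable, then
\begin{equation}\label{eq:stable}
\text{each box of $M$ is some $\bx t\rho$ with $t$ a thread and $\need(t)\subseteq\rho$, and $|M|$ is stable.}
\end{equation}
Indeed, a box not holding a thread admits \rn{cSpl}, \rn{cLcl} or \rn{cDsc}, and a redex whose threads own what they need admits a proper step. Conversely, \eqref{eq:stable} implies that $\new{\vec d}M$ has no violation and admits no rule except possibly \rn{cTgh}. So $M$ itself is safely stable exactly when \eqref{eq:stable} holds.

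\subsection{System and Process Determinism}

Our first theorem contains the four theorems of \cite[\S3]{FRS} and their corollary. Part (1) gives Process Evaluation Determinism and Process Convergence, part (2) is Evaluation Determinism, and part (3) is system convergence.

\begin{thm}[Determinism]\label{thm:det}
Suppose that $S\Downarrow T$ by a sequence containing $n$ proper steps. Then:
\begin{enumerate}
\item[(1)] $|S|\Rrightarrow_n|T|$, and in particular $|S|$ is deterministic;
\item[(2)] $S\Downarrow T'$ implies $|T'|\equiv|T|$;
\item[(3)] $S$ has no infinite reduction sequence.
\end{enumerate}
\end{thm}

The proof rests on the invariant announced in the Introduction.

\begin{lem}[Footprint]\label{lem:fp}
If $\new{\vec d}M\Downarrow T$, then $\fp(|N|)\subseteq\perm(N)$ for every sub-multiset $N$ of $M$.
\end{lem}

\begin{proof}
By induction on the length of the evaluation. If the length is $0$, then by \eqref{eq:stable} the process $|N|$ is stable and $\need(|N|)\subseteq\perm(N)$.

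Otherwise, let \eqref{eq:step} be the first step, and write $N=U\pp D$ with $U\subseteq B$ and $D\subseteq C$. The induction hypothesis applies to both $D$ and $B'\pp D$, so we may assume that $U$ is not empty.

If the step is administrative, then $U=B$ and $|N|\equiv\new{\vec a}|B'\pp D|$. Hence
\[
\fp(|N|)\subseteq\perm(\new{\vec a}(B'\pp D))\subseteq\perm(N).
\]

If the step is proper, with redex $r$, then $\fp(|D|)\subseteq\perm(D)$ is disjoint from $\need(r)\subseteq\perm(B)$. So Corollary~\ref{cor:comm}(1) applies with $u=|U|$ and $Q=|D|$. It bounds $\fp(|N|)$ by $\need(|U|)\cup\perm(D)$ if $U\ne B$, and by $\need(r)\cup\perm(B'\pp D)$ if $U=B$. Both sets are contained in $\perm(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
(1) By induction on the length of the evaluation. If the length is $0$, then $|S|\equiv|T|$ is stable by \eqref{eq:stable}. An administrative first step changes neither $|S|$ nor $n$. For a proper first step \eqref{eq:step} with redex $r$, Lemma~\ref{lem:fp} gives $\fp(|C|)\subseteq\perm(C)$, which is disjoint from $\need(r)$. By induction $\new{\vec d}(r'\pp|C|)\Rrightarrow_{n-1}|T|$, and Corollary~\ref{cor:comm}(2) gives $|S|\Rrightarrow_n|T|$.

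(2) By (1), a maximal sequence from $|S|$ ends in a process equivalent to both $|T|$ and $|T'|$.

(3) By erasure and (1), a sequence from $S$ contains at most $n$ proper steps. Administrative steps alone cannot continue forever. Rules \rn{cSpl} and \rn{cLcl} lower the number of symbols $\pp$ and $\nu$ inside boxes. Rules \rn{cTgh} and \rn{cDsc} preserve that number and lower a second one: the number of owned permissions on bound names plus the number of boxes $\bx\nil\rho$ with $\rho\neq\emptyset$.
\end{proof}

\subsection{Discussion}

Rule \rn{cSpl} may distribute permissions badly, but our proof meets only the splits made by the given evaluation, so there is nothing to repair.

It is important to count only proper steps. The system $\bx{\nil\pp c!0}{\{\po c,\po d\}}$ evaluates in one step if $\po d$ goes to the right, and in two if it goes to the left. Thus two evaluations need not have the same total length, contrary to one of the intermediate lemmas of \cite[\S3.3]{FRS}.

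\section{Logic}\label{sec:logic}

From now on we identify a closed expression with its value. This is harmless: replacing closed expressions by others of equal value affects neither violations nor the clauses of satisfaction, and terms related in this way have matching steps whose results are related in the same way.

\subsection{Permission Environments and Formulas}

A \emph{permission environment} $\Gamma$ is a finite map from channels to sets of permissions. For each $c\in\dom\Gamma$, we require that $\po c\in\Gamma(c)$, that $\pin c\notin\Gamma(c)$, and that all names in $\Gamma(c)$ lie in $\dom\Gamma$. Any statement involving $\Gamma(c)$ includes the requirement $c\in\dom\Gamma$. Formulas are
\[
\varphi,\psi::=\emp\mid\any\mid\msg c{\vec e}\mid\blk c\mid\varphi*\psi .
\]

\begin{defi}[Satisfaction]\label{def:sat}
For closed systems and formulas, $\Gamma,S\models\varphi$ is defined by the middle column below. The right column defines an auxiliary relation $M\Vdash_\Gamma\varphi$, which holds only of \emph{safely stable soups} $M$.
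\[
\begin{array}{l|l|l}
\varphi & \Gamma,S\models\varphi & M\Vdash_\Gamma\varphi\\\hline
\emp & S\Downarrow\zero & M=\zero\\
\any & S\Downarrow T\text{ for some }T & \text{no further condition}\\
\msg c{\vec v} & S\Downarrow\bx{c!\vec v}\rho,\ \Gamma(c)\subseteq\rho & M=\bx{c!\vec v}\rho,\ \Gamma(c)\subseteq\rho\\
\blk c & S\Downarrow\new{\vec d}\bx{c?\vec x.P}\rho,\ c\notin\vec d,\ c\in\dom\Gamma & M=\bx{c?\vec x.P}\rho,\ c\in\dom\Gamma\\
\varphi_1*\varphi_2 & S\Downarrow\new{\vec d}(S_1\pp S_2),\ \vec d\cap\dom\Gamma=\emptyset, & M=M_1\pp M_2,\\
 & \quad\Gamma,S_i\models\varphi_i\ (i=1,2) & \quad M_i\Vdash_\Gamma\varphi_i\ (i=1,2)
\end{array}
\]
\end{defi}

By \eqref{eq:stable} and these clauses, $M\Vdash_\Gamma\varphi$ survives three changes to the soup $M$:
\begin{itemize}
\item permuting names outside $\dom\Gamma$;
\item adding to a box permissions that no other box owns;
\item removing from a box $\bx t\rho$ the permissions on a name outside $\dom\Gamma\cup\fn(t)$.
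\end{itemize}
By the first of these, the names $\vec d$ in the next lemma can always be chosen fresh.

\begin{lem}[Satisfaction by Soups]\label{lem:soup}
$\Gamma,S\models\varphi$ if and only if $S\to^*\new{\vec d}M$ for some $\vec d$ outside $\dom\Gamma$ and some $M\Vdash_\Gamma\varphi$.
\end{lem}

\begin{proof}
($\Rightarrow$) By induction on $\varphi$. In the first four cases, write the result of the evaluation as $\new{\vec d}M$ with $\vec d$ fresh; $M$ is safely stable by \eqref{eq:stable}. For $\varphi_1*\varphi_2$, the systems $S_i$ are stable, so the induction hypothesis gives $S_i\equiv\new{\vec d_i}M_i$ with $M_i\Vdash_\Gamma\varphi_i$ and $\vec d_i$ fresh. Then $S\Downarrow\new{\vec d\,\vec d_1\vec d_2}(M_1\pp M_2)$, and $M_1\pp M_2$ is safely stable by \eqref{eq:stable}.

($\Leftarrow$) Apply \rn{cTgh} to $\new{\vec d}M$ as long as possible. This takes finitely many steps, each a change of the third kind above. So we may assume that $S\Downarrow\new{\vec d}M$, and we proceed by induction on $\varphi$. The cases $\any$ and $\blk c$ are immediate. For $\emp$ and $\msg c{\vec v}$ the binders are unused and can be dropped; in the latter case this is because $c\notin\vec d$ and \rn{cTgh} does not apply. For $\varphi_1*\varphi_2$, the induction hypothesis with no binders gives $\Gamma,M_i\models\varphi_i$.
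\end{proof}

In particular, if $\Gamma,T\models\varphi$ and $S\to^*\new{\vec d}T$ with $\vec d$ outside $\dom\Gamma$, then $\Gamma,S\models\varphi$. We use this without further mention.

\subsection{Composing Satisfactions}

Let $\edg(\varphi)$ be the set of channels $c$ for which some $\msg c{\vec e}$ occurs in $\varphi$, and $\trg(\varphi)$ the set of those for which $\blk c$ occurs. If $\any$ occurs in $\varphi$, let both be the set of all channels. Define
\[
\varphi\perp\psi\quad\text{iff}\quad\edg(\varphi)\cap\trg(\psi)=\emptyset=\edg(\psi)\cap\trg(\varphi).
\]
In \cite{FRS} the two sets are undefined when $\any$ occurs, although $\varphi\perp\emp$ is always allowed. Our relation includes all the pairs allowed there.

\begin{lem}[Merging]\label{lem:merge}
If $M\Vdash_\Gamma\varphi$, $N\Vdash_\Gamma\psi$, $M\perp N$ and $\varphi\perp\psi$, then $M\pp N\Vdash_\Gamma\varphi*\psi$.
\end{lem}

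\begin{proof}
By \eqref{eq:stable}, we need only exclude a communication between $M$ and $N$. The outputs of $M$ are on channels in $\edg(\varphi)$ and its inputs on channels in $\trg(\varphi)$, and likewise for $N$ and $\psi$. So $\varphi\perp\psi$ excludes it.
\end{proof}

\begin{lem}[Surplus Permissions]\label{lem:surplus}
If $\Gamma,\bx P\rho\pp S\models\varphi$ and $\bx P{\rho\uplus\pi}\pp S$ is well-resourced, then $\Gamma,\bx P{\rho\uplus\pi}\pp S\models\varphi$.
\end{lem}

\begin{proof}
Take the sequence given by Lemma~\ref{lem:soup}, with all bound names fresh for $\pi$, and replay it with one box carrying $\pi$ in addition. When that box takes part in a step, pass $\pi$ to the resulting box, or to the left one for \rn{cSpl}. If the carrier is or becomes $\zero$ in the original sequence, drop $\pi$ by \rn{cDsc}. No step is disabled, since the conditions on permissions either require their presence or concern bound names. We reach the original final soup, with at most one box owning more permissions, and Lemma~\ref{lem:soup} applies.
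\end{proof}

\section{Proof System}\label{sec:proof}

Sequents have the form $\Gamma;b\vdash\tr\varphi S\psi$ and may contain free variables. Let $\sigma$ range over maps from variables to values.

\begin{defi}[Validity]
The sequent $\Gamma;b\vdash\tr\varphi S\psi$ is \emph{valid} if $\Gamma,T\pp S\sigma\models\psi\sigma$ whenever $b\sigma$ is true, $\Gamma,T\models\varphi\sigma$ and $T\perp S\sigma$.
\end{defi}

The rules are in Figure~\ref{fig:rules}. There, $b\models b'$ and $\varphi\models\varphi'$ denote semantic implication under every $\sigma$. The environment $\Gamma\setminus\vec c$ is obtained by deleting the entries for $\vec c$, and deleting the permissions on $\vec c$ from the remaining entries. The formula $\psi\setminus\vec c$ is obtained by replacing each $\msg c{\vec e}$ and $\blk c$ with $c\in\vec c$ by $\any$. The two framed premises are our additions, the second being
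\begin{equation}\tag{$\dagger$}
(\Gamma\setminus\vec c)(d)=\Gamma(d)\quad\text{for every $\msg d{\vec e}$ in $\varphi$ with $d\in\dom(\Gamma\setminus\vec c)$.}
\end{equation}

\begin{figure}[t]
\small
\begin{gather*}
\Rule{lNil}{}{\tr\varphi{\bx\nil\rho}\varphi}\qquad
\Rule{lFls}{}{\Gamma;\mathsf{false}\vdash\tr\varphi S\psi}\qquad
\Rule{lOut}{\Gamma(c)\subseteq\rho}{\tr\emp{\bx{c!\vec e}\rho}{\msg c{\vec e}}}\\[7pt]
\Rule{lBlk}{\pin c\in\rho\quad\boxed{c\in\dom\Gamma}}{\tr\emp{\bx{c?\vec x.P}\rho}{\blk c}}\qquad
\Rule{lIn}{\pin c\in\rho\quad\tr\varphi{\bx{P\{\vec e/\vec x\}}\rho\pp S}\psi}
{\tr{\varphi*\msg c{\vec e}}{\bx{c?\vec x.P}{\rho\setminus\Gamma(c)}\pp S}\psi}\\[7pt]
\Rule{lIf}{\Gamma;b\wedge b'\vdash\tr\varphi{\bx P\rho\pp S}\psi\qquad\Gamma;b\wedge\neg b'\vdash\tr\varphi{\bx Q\rho\pp S}\psi}
{\tr\varphi{\bx{\ite{b'}PQ}\rho\pp S}\psi}\\[7pt]
\Rule{lDef}{K(\vec x)\triangleq P\quad\tr\varphi{\bx{P\{\vec e/\vec x\}\{\vec c/\vec d\}}\rho\pp S}\psi}
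{\tr\varphi{\bx{K(\vec e)[\vec c/\vec d]}\rho\pp S}\psi}\qquad
\Rule{lSpl}{\tr\varphi{\bx P\rho\pp\bx Q\mu\pp S}\psi}{\tr\varphi{\bx{P\pp Q}{\rho\uplus\mu}\pp S}\psi}\\[7pt]
\Rule{lPar}{\tr{\varphi_1}S{\psi_1*\varphi_3}\quad\tr{\varphi_2*\varphi_3}T{\psi_2}\quad\varphi_2\perp\varphi_3\quad\psi_1\perp\psi_2}
{\tr{\varphi_1*\varphi_2}{S\pp T}{\psi_1*\psi_2}}\\[7pt]
\Rule{lRes}{\tr\varphi S\psi\quad\boxed{(\dagger)}}{\Gamma\setminus\vec c;b\vdash\tr\varphi{\new{\vec c}S}{\psi\setminus\vec c}}\qquad
\Rule{lLcl}{\tr\varphi{\new c\bx P{\rho\uplus\{\po c,\pin c\}}\pp S}\psi}{\tr\varphi{\bx{\new cP}\rho\pp S}\psi}\\[7pt]
\Rule{lInst}{\tr\varphi S\psi\quad\theta=\{e/x\}}{\Gamma;b\theta\vdash\tr{\varphi\theta}{S\theta}{\psi\theta}}\qquad
\Rule{lSub}{b\models x=e\quad\theta=\{e/x\}\quad\tr{\varphi\theta}{S\theta}{\psi\theta}}{\tr\varphi S\psi}\\[7pt]
\Rule{lImp}{\Gamma;b'\vdash\tr{\varphi'}{S'}{\psi'}\quad b\models b'\quad\varphi\models\varphi'\quad S\equiv S'\quad\psi'\models\psi}{\tr\varphi S\psi}\\[7pt]
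\Rule{lRen}{\tr\varphi S\psi\quad d\notin\fn(\Gamma,\varphi,S,\psi)\quad\theta=\{d/c\}}{\Gamma\theta;b\vdash\tr{\varphi\theta}{S\theta}{\psi\theta}}
\end{gather*}
\caption{Sequent rules. The prefix $\Gamma;b\vdash$ is understood where none is shown.}\label{fig:rules}
\end{figure}

\subsection{The Side Conditions}

\begin{exa}[Failure of the Printed Rules]\label{ex:counter}
Without its framed premise, \rn{lBlk} derives
\[
\emptyset;\mathsf{true}\vdash\tr\emp{\bx{c?x.\nil}{\{\pin c\}}}{\blk c}.
\]
This is invalid, because $\zero$ satisfies $\emp$ and no system satisfies $\blk c$ in the empty environment.

The failure of \rn{lRes} is more substantial. Let $\Gamma$ have the two entries $\Gamma(c)=\{\po c\}$ and $\Gamma(d)=\{\po d,\po c\}$. Rules \rn{lOut} and \rn{lIn}, with $\rho=\{\pin d,\po d,\po c\}$ and with \rn{lImp} to handle a component $\zero$, derive
\[
\Gamma;\mathsf{true}\vdash\tr{\emp*\msg d0}{\bx{d?x.\,c!x}{\{\pin d\}}}{\msg c0}.
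\]
Without $(\dagger)$, rule \rn{lRes} then gives
\[
\Gamma\setminus c;\mathsf{true}\vdash\tr{\emp*\msg d0}{\new c\bx{d?x.\,c!x}{\{\pin d\}}}{\any}.
\]
As $(\Gamma\setminus c)(d)=\{\po d\}$, the system $\bx{d!0}{\{\po d\}}$ satisfies this precondition. The only step of the composite system leads to $\new c\bx{c!0}{\{\po d,\pin d\}}$, which is stable and has a violation. So $\any$ is not satisfied.
\end{exa}

Condition $(\dagger)$ prevents the precondition from supplying a permission on a channel that is being hidden. It holds automatically when $\Gamma$ merely extends $\Gamma\setminus\vec c$ with entries for $\vec c$, which is how \rn{lRes} is used in \cite[\S6]{FRS}. The one use of \rn{lBlk} there has $c\in\dom\Gamma$.

\subsection{Soundness}

\begin{thm}[Soundness]\label{thm:sound}
Every sequent derivable by the rules of Figure~\ref{fig:rules} is valid.
\end{thm}

\begin{proof}
We show that each rule preserves validity. Five rules follow directly from the definition.
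\begin{itemize}
\item \rn{lFls} is vacuous, and \rn{lImp} is a chain of implications.
\item For \rn{lInst} at $\sigma$, use the premise at $\sigma[x\mapsto e\sigma]$.
\item For \rn{lSub}, if $b\sigma$ is true then $x\sigma=e\sigma$, so premise and conclusion coincide at $\sigma$.
\item In \rn{lRen}, $\theta$ acts as the transposition of $c$ and $d$, and validity is invariant under permutations.
\end{itemize}

For the other ten rules, fix $\sigma$ making $b$ true and omit it from the notation. To establish a sequent $\tr\varphi S\psi$, \emph{it suffices to test it on soups} $M\Vdash_\Gamma\varphi$ with $M\perp S$. Indeed, let $\Gamma,T\models\varphi$ and $T\perp S$. Lemma~\ref{lem:soup} gives $T\to^*\new{\vec d}M$ with $\vec d$ fresh and $M\Vdash_\Gamma\varphi$. By locality $M\perp S$, and $T\pp S\to^*\new{\vec d}(M\pp S)$. Conversely, by the same lemma, a valid premise can be applied to any such soup. So let $M$ be a test soup for the conclusion of the rule.

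\medskip\noindent\rn{lNil}: We have $M\pp\bx\nil\rho\to^*M$.

\medskip\noindent\rn{lOut}, \rn{lBlk}: Here $M=\zero$. The single box is safely stable, since it owns $\po c\in\Gamma(c)$, respectively $\pin c$. By the premises it meets the $\Vdash_\Gamma$-clause for the postcondition.

\medskip\noindent\rn{lIf}, \rn{lDef}, \rn{lSpl}, \rn{lLcl}: The system in the conclusion reduces in one step to the system in a premise; for \rn{lIf}, to the one whose condition is true. By locality this system is separate from $M$, so that premise applies.

\medskip\noindent\rn{lIn}: We have $M=M_0\pp\bx{c!\vec e}\mu$ with $M_0\Vdash_\Gamma\varphi$ and $\po c\in\Gamma(c)\subseteq\mu$. The receiver owns $\pin c$, because $\pin c\in\rho$ and $\pin c\notin\Gamma(c)$. By \rn{cCom}, the composite system reduces to
\[
M_0\pp\bx{P\{\vec e/\vec x\}}{\rho'}\pp S,\qquad\text{where }\rho'=(\rho\setminus\Gamma(c))\cup\mu\supseteq\rho .
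\]
This is well-resourced, and remains so with $\rho$ in place of $\rho'$. With $\rho$ it satisfies $\psi$ by the premise, and hence with $\rho'$ by Lemma~\ref{lem:surplus}.

\medskip\noindent\rn{lPar}: We have $M=M_1\pp M_2$ with $M_i\Vdash_\Gamma\varphi_i$. The first premise and Lemma~\ref{lem:soup} give
\[
M\pp S\pp T\to^*\new{\vec d}(N_1\pp N_3\pp M_2\pp T),\qquad N_1\Vdash_\Gamma\psi_1,\quad N_3\Vdash_\Gamma\varphi_3,
\]
with $\vec d$ fresh. The four components are pairwise separate by locality. By Lemma~\ref{lem:merge}, $M_2\pp N_3\Vdash_\Gamma\varphi_2*\varphi_3$. The second premise therefore continues the sequence to $\new{\vec d\,\vec a}(N_1\pp N_2)$, with $\vec a$ fresh and $N_2\Vdash_\Gamma\psi_2$. Locality and Lemma~\ref{lem:merge} give $N_1\pp N_2\Vdash_\Gamma\psi_1*\psi_2$.

\medskip\noindent\rn{lRes}: Put $\Gamma'=\Gamma\setminus\vec c$. Since $M\Vdash_{\Gamma'}\varphi$, all channels of $\varphi$ lie in $\dom\Gamma'$. Hence no name of $\vec c$ is free in the conclusion, and after swapping $\vec c$ with fresh names we may assume that none occurs in $M$. Then $M\perp S$, and $M\Vdash_\Gamma\varphi$ by $(\dagger)$. The premise and Lemma~\ref{lem:soup} give
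\[
M\pp\new{\vec c}S\equiv\new{\vec c}(M\pp S)\to^*\new{\vec c\,\vec d}N,\qquad N\Vdash_\Gamma\psi ,
\]
with $\vec d$ fresh. Now $N\Vdash_{\Gamma'}\psi\setminus\vec c$: the assertions on $\vec c$ have become $\any$, and the others demand no more under $\Gamma'$ than under $\Gamma$. As $\vec c$ and $\vec d$ lie outside $\dom\Gamma'$, Lemma~\ref{lem:soup} concludes the proof.
\end{proof}

\subsection{Process Sequent Satisfaction}

The two theorems combine into a statement about all executions of the unannotated program.

\begin{cor}[Total Correctness]
Let $\Gamma;b\vdash\tr\varphi S\psi$ be derivable, and suppose that $b\sigma$ is true, $\Gamma,T\models\varphi\sigma$ and $T\perp S\sigma$. Then there are a number $n$ and a safely stable system $R$ such that $\Gamma,R\models\psi\sigma$ and $|T|\pp|S\sigma|\Rrightarrow_n|R|$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:sound}, $\Gamma,T\pp S\sigma\models\psi\sigma$. The relevant clause of Definition~\ref{def:sat} provides $R$ with $T\pp S\sigma\Downarrow R$, and $R$ meets the same clause because $R\Downarrow R$. Apply Theorem~\ref{thm:det}(1).
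\end{proof}

\section{Conclusion}\label{sec:concl}

We have derived determinism from one commutation lemma and one invariant. We have derived soundness, with two added side conditions, from a description of satisfaction by soups and two short lemmas about it.

\subsection{Related Work}

The calculus, the logic, the proof rules and the statements proved here are due to Francalanza, Rathke and Sassone \cite{FRS}. We know of no other proofs for this calculus; Borda and Francalanza \cite{Borda} consider an extension to channel passing. The soundness proof in \cite{FRS} presents the cases \rn{lOut}, \rn{lIn} and \rn{lPar}. Our treatment of these follows the same operational outline, and Lemmas~\ref{lem:merge} and~\ref{lem:surplus} have counterparts there. The saving comes from Lemma~\ref{lem:soup}, which removes nested evaluations and binders from the individual cases. The relation $\Vdash$ is modelled on the heap semantics of separation logic \cite{Reynolds}, and soups go back to Berry and Boudol \cite{BB}.

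Moving an uncontested step to the front of a run, as in Lemma~\ref{lem:comm}, is the basic argument of partial-order reduction. In that terminology, our redex forms a one-element stubborn or persistent set \cite{Valmari,Godefroid}. That a component stays within the resources it owns is the guiding principle of concurrent separation logic \cite{OHearn,Brookes}. What we add is Lemma~\ref{lem:fp}, which obtains this property from a single run, for all subsystems at once and for their unannotated behaviour.

The usual route from linear resources to determinism goes through confluence \cite{KPT,TA}. A one-step diamond property, for instance, makes one terminating run representative of all, by Newman's random descent argument \cite{Newman,vOT}. Here that route must still cope with different splits of permissions, and must still transfer its conclusion from systems to processes. Lemma~\ref{lem:fp} avoids both tasks.

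The closest recent results concern dataflow graphs. Lin, Gancher and Parno \cite{LGP} commute permission-consistent steps to validate compiled programs, and Lin, Cai and Surbatovich \cite{LCS} show that one terminating, permission-respecting trace gives determinacy and termination under all schedules. For shared memory, Moine, Westrick and Tassarotti \cite{MWT} give a logic for proving that one safe terminating execution implies the safety of all. These works concern different languages, and we use none of their results.

\subsection{Future Work}

Our determinism proof uses the absence of name passing when it computes the footprint of a restriction and when it treats a restriction as a fixed context. It would be interesting to see whether the same backward induction extends to channel passing, and to fractional permissions.

\end{document}
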